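\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sloc}{\mathbf{S}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\Max}{\mathrm{Max}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spl}{split}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title[Ultrametric isometry groups as wreath products]{Isometry groups of Polish ultrametric spaces as wreath products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
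Camerlo, Marcone and Motto Ros answered questions of Krasner and of Gao and Kechris by identifying the isometry groups of Polish ultrametric spaces with certain generalized wreath products of symmetric groups. We give a short, self-contained proof of their theorem. It also sharpens both directions: finitely supported local domains suffice to represent every isometry group, and the converse holds over any countable forest, without Holland's maximum condition.
\end{abstract}

\maketitle

\section{Introduction}

A metric space \((U,d)\) is \textbf{ultrametric} when
\[
d(x,z)\le\max\{d(x,y),d(y,z)\}\qquad\text{for all }x,y,z\in U,
\]
and \textbf{Polish} when it is complete and separable. The balls of an ultrametric space form a tree, so one expects its isometry group to be built from symmetric groups by some kind of wreath product. The following question goes back to the 1950s; see~\cite{CMM} for its history.

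\begin{problem}[Krasner]\label{prob:K}
Which groups are isometry groups of ultrametric spaces?
\end{problem}

Wreath products of infinite families of groups were defined by Hall~\cite{Hall} over linear orders and by Holland~\cite{Holland} over partial orders. Fe\u{\i}nberg and Nosova used them to treat spherically complete spaces (see the account in~\cite{CMM}), and Malicki~\cite{Mal} used a variant to treat a class of Polish spaces. A topological version of the question was raised in~\cite[Problem~10.10]{GK}.

\begin{problem}[Gao and Kechris]\label{prob:GK}
Which topological groups are isometry groups of Polish ultrametric spaces, and which of locally compact ones?
\end{problem}

Camerlo, Marcone and Motto Ros settled Problem~\ref{prob:GK}, and with it the Polish case of Problem~\ref{prob:K}. Their result is the following; the terminology is recalled in Sections~\ref{sec:trees} and~\ref{sec:wreath}.

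\begin{theorem}[{\cite[Theorem~1.1]{CMM}}]\label{thm:intro}
The five classes below coincide up to topological isomorphism, and hence also up to abstract isomorphism:
\begin{enumerate}[label=\upshape(\arabic*),leftmargin=2pc]
\item the groups \(\Iso(U)\) with \(U\) Polish ultrametric;
\item the groups \(\Iso(U)\) with \(U\) Polish ultrametric and locally compact;
\item the groups \(\Wr^{\Sloc}_{\delta\in\Delta}\Sym(N_\delta)\);
\item the groups \(\Wr^{\Sloc,\bpi}_{\delta\in\Delta}\Sym(N_\delta)\);
\item the groups \(\Wr^{\LF,\bpi}_{\delta\in\Delta}\Sym(N_\delta)\).
\end{enumerate}
Here \(\langle\Delta,N\rangle\) ranges over the countable skeletons in which \(\Delta\) is an \(L\)-tree, and \(\Sloc\) over the countable families of local domains with Holland's maximum condition.
\end{theorem}

We give a shorter proof of this theorem and of its detailed form~\cite[Theorem~6.15]{CMM}. It has three ingredients.

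First, in Section~\ref{subsec:totrees} we pass from a space to its tree of balls. The quotient of this tree by its automorphisms must again be a tree, with well-defined splitting levels. We get this by recognizing the quotient as another tree of balls, that of the distance between orbits.

Second, in Section~\ref{subsec:tospaces} one formula turns any countable graded forest into an ultrametric space with the same group. The space can be made uniformly discrete, or perfect and locally compact. The domain of a wreath product is such a forest, so this gives all the converse implications at once. In~\cite{CMM} the way back from a wreath product has five stages: the endpoints of the order of levels are removed, the domain is shown to be a pruned tree, that tree is expanded and decorated with marker branches, and two functors are applied (Lemmas~5.16--5.18 and Theorems~4.10 and~4.1 there). The formula replaces all five.

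Third, in Section~\ref{sec:main} we label the nodes of a tree in order of first appearance in an enumeration. Applied to the whole tree, this labelling directly produces a wreath product as in~(3), so the theorem that eliminates projections~\cite[Theorem~5.12]{CMM} is not needed. Applied to one orbit at a time, it produces a wreath product as in~(5). In neither case does the tree need a bottom level.

The result, Theorem~\ref{thm:main}, is slightly stronger than the original. The domains in~(3) can be taken to consist of finitely supported sequences, while in~(3) and~(4) one may equally drop the maximum condition and let \(\Delta\) be any countable forest.

Several ideas are borrowed. The notions of tree and wreath product are those of~\cite{CMM}, and so are the partial order on a domain and the device of replacing points by rigid Cantor sets. Trees of balls are classical and were used for isometry groups by Gao and Shao~\cite{GS}. The ultrametric space of orbits appears in work of Malicki and Solecki~\cite{MS,Mal2}. For a single orbit, our labelling is a simplified form of~\cite[Lemma~6.1]{CMM}, and it amounts to the classification of countable homogeneous ultrametric spaces by Delhomm\'e, Laflamme, Pouzet and Sauer~\cite{DLPS}. Our choice of projections is adapted from the proof of~\cite[Theorem~6.15]{CMM}. No result of these papers is assumed in the proof. We do not revisit the other theorems of~\cite{CMM}, on functors and on homogeneous, Urysohn and exact spaces.

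\section{Preliminaries}

Spaces and orders are nonempty, and finite sets count as countable. Isometry groups carry the topology of pointwise convergence. So do permutation groups of countable sets, the sets being discrete. We write \(\cong\) for isomorphism of topological groups. A \textbf{pseudo-ultrametric} is defined like an ultrametric, except that distinct points may have distance~\(0\). A metric space is \textbf{uniformly discrete} if its nonzero distances have a positive lower bound.

A \textbf{forest} is a partial order \(P\) in which the \textbf{cone} \(\{q:q\ge p\}\) above each element \(p\) is a chain. A \textbf{grading} of \(P\) is a map \(c\) from \(P\) to a partial order such that \(p<q\) implies \(c(p)<c(q)\). We then call \((P,c)\) a \textbf{graded forest}, and write \(\Aut(P,c)\) for the group of order automorphisms \(f\) of \(P\) with \(c\circ f=c\).

We use two standard facts. Every partial order extends to a linear order, and every countable dense linear order without endpoints is isomorphic to \(\QQ\).

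\section{\texorpdfstring{\(L\)}{L}-trees}\label{sec:trees}

\begin{definition}[{\cite[Definition~3.1]{CMM}}]
Let \(L\) be a linear order. An \textbf{\(L\)-tree} is a partial order \(T\) with a strictly increasing surjection \(\lambda\colon T\to L\), the \textbf{level} map, such that:
\begin{enumerate}[label=\upshape(T\arabic*),leftmargin=2.5pc]
\item\label{T1} for each \(t\in T\) and \(\ell\ge\lambda(t)\), exactly one node \(t|_\ell\ge t\) has level \(\ell\);
\item\label{T2} any two nodes have a common upper bound;
\item\label{T3} for incomparable \(t,t'\) there is a greatest \(\ell\ge\max\{\lambda(t),\lambda(t')\}\) with \(t|_\ell\ne t'|_\ell\), denoted \(\spl(t,t')\).
\end{enumerate}
It is \textbf{pruned} if each node lies on a chain that meets every level.
\end{definition}

By~\ref{T1}, \((T,\lambda)\) is a graded forest, and we put \(\Aut(T)=\Aut(T,\lambda)\). Let \([t]\) be the \(\Aut(T)\)-orbit of \(t\). The \textbf{condensed tree} \(\Delta(T)\) is the set of orbits, where \([t]\) has level \(\lambda(t)\), and \(\delta\le\gamma\) means that some node of \(\delta\) lies below some node of \(\gamma\). The tree \(T\) is \textbf{special} if \(\Delta(T)\) is an \(L\)-tree. If \(T\) is pruned and special, then clearly \(\Delta(T)\) is pruned.

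Let \(\delta\le\gamma\). Since \(\delta\) and \(\gamma\) are orbits, each \(t\in\delta\) lies below exactly one node \(t|_\gamma\) of \(\gamma\), and \(t\mapsto t|_\gamma\) maps \(\delta\) onto \(\gamma\). For fixed \(t\in\delta\), the map \(\gamma\mapsto t|_\gamma\) is an isomorphism from the cone above \(\delta\) to the cone above \(t\). So \(\Delta(T)\) is a forest and \(t\mapsto[t]\) is a grading of \(T\). A map that preserves orbits preserves levels, whence
\begin{equation}\label{eq:orbits}
\Aut(T)=\Aut(T,\,t\mapsto[t]).
\end{equation}

\section{Two constructions}

\subsection{From spaces to trees}\label{subsec:totrees}

\begin{proposition}\label{prop:totrees}
For each Polish ultrametric space \((U,d)\) there is a countable pruned special \(L\)-tree \(T\) with \(L=\QQ\) and \(\Aut(T)\cong\Iso(U)\). If \(U\) is uniformly discrete, \(L\) can instead be chosen to have a minimum.
\end{proposition}

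\begin{proof}
Put
\[
\bar d(x,y)=\inf\{d(g(x),y):g\in\Iso(U)\}.
\]
This is a pseudo-ultrametric, because \(d(g'g(x),z)\le\max\{d(g(x),y),d(g'(y),z)\}\) for all isometries \(g,g'\). Also \(\bar d\le d\). Let \(\rho\) be either \(d\) or \(\bar d\), and let \(A\subseteq U\) be countable and dense. If \(\rho(x,y)=r>0\), then \(\rho(a,b)=r\) for any \(a,b\in A\) with \(d(x,a),d(y,b)<r\). So \(\rho\) takes countably many values.

Let \(L\) consist of the positive rationals and the nonzero values of \(d\) and \(\bar d\). Then \(L\) is isomorphic to \(\QQ\). For the second assertion, fix a rational \(\varepsilon>0\) below all nonzero values of \(d\), hence of \(\bar d\), and use \(L\cap[\varepsilon,\infty)\) as \(L\).

For \(x\in U\) and \(\ell\in L\), let \(x^\rho_\ell\) be the pair \((\{y:\rho(x,y)<\ell\},\ell)\), with level \(\ell\). Let \(T_\rho\) be the set of these pairs, ordered by
\[
x^\rho_\ell\le y^\rho_m\iff \ell\le m\text{ and }\rho(x,y)<m.
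\]
It is countable, since centres can be taken in \(A\). Condition~\ref{T1} holds with \(x^\rho_\ell|_m=x^\rho_m\), and~\ref{T2} holds because \(L\) is unbounded. If \(x^\rho_\ell\) and \(y^\rho_m\) are incomparable, then \(\rho(x,y)\ge\max\{\ell,m\}\), and \(\rho(x,y)\in L\) is their splitting level. The chains \(\{x^\rho_\ell:\ell\in L\}\) cover \(T_\rho\). So \(T_d\) and \(T_{\bar d}\) are both pruned \(L\)-trees.

Let \(T=T_d\), and write \(x_\ell\) for \(x^d_\ell\). The formula \(\hat g(x_\ell)=g(x)_\ell\) defines a homomorphism \(g\mapsto\hat g\) from \(\Iso(U)\) to \(\Aut(T)\). Given \(f\in\Aut(T)\) and \(x\in U\), the balls of the nodes \(f(x_\ell)\), \(\ell\in L\), are nested and closed. Either their radii tend to \(0\) or the smallest is a singleton, so they have exactly one common point. Hence there is a unique map \(g\colon U\to U\) with \(f(x_\ell)=g(x)_\ell\) for all \(x\) and \(\ell\). For \(\ell\in L\) we have
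\[
d(x,y)<\ell\iff x_\ell=y_\ell\iff f(x_\ell)=f(y_\ell)\iff d(g(x),g(y))<\ell.
\]
As \(L\) contains all nonzero distances, \(g\) preserves \(d\). The map obtained from \(f^{-1}\) is inverse to \(g\). Thus \(g\mapsto\hat g\) is bijective. It is a homeomorphism because \(\hat g\) fixes \(x_\ell\) exactly when \(d(g(x),x)<\ell\), and these conditions define neighbourhood subbases at the identity in the two groups.

Finally, for \(\ell\le m\) we have \([x_\ell]\le[y_m]\) if and only if \(d(g(x),y)<m\) for some \(g\in\Iso(U)\), that is, if and only if \(\bar d(x,y)<m\). So \([x_\ell]\mapsto x^{\bar d}_\ell\) is a level-preserving isomorphism from \(\Delta(T)\) onto \(T_{\bar d}\), and \(T\) is special.
\end{proof}

\subsection{From forests to spaces}\label{subsec:tospaces}

We need a Polish ultrametric space \((K,\kappa)\) of diameter \(1/2\) whose only isometry is the identity. Here are two.
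\begin{itemize}[leftmargin=2pc]
\item Let \(K=\{1,2,\dots\}\) and \(\kappa(m,n)=\frac14\bigl(1+1/\min\{m,n\}\bigr)\) for \(m\ne n\). The point \(n\) realizes exactly \(n\) nonzero distances, so every isometry fixes it. This space is uniformly discrete.
\item Following~\cite[\S4.1]{CMM}, list the finite binary strings as \(s_1,s_2,\dots\) by nondecreasing length. For distinct \(a,b\in K={}^\omega2\), let \(\kappa(a,b)=2^{-n}\), where \(s_n\) is their longest common initial segment. The distances realized by \(a\) determine its initial segments, so every isometry fixes \(a\). This space has the usual Cantor topology, so it is perfect and compact.
\end{itemize}

\begin{proposition}\label{prop:tospaces}
For each countable graded forest \((P,c)\) there is a Polish ultrametric space \(U\) with \(\Iso(U)\cong\Aut(P,c)\). One can take \(U\) to be uniformly discrete, and one can also take it to be perfect and locally compact.
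\end{proposition}

\begin{proof}
Extend the order of \(c(P)\) to a linear order. This leaves \(c\) a grading and does not change \(\Aut(P,c)\). List \(c(P)\) without repetitions as \(r_1,r_2,\dots\), and define
\[
h(p)=1+\sum_{n\,:\,r_n<c(p)}2^{-n},\qquad
\rho(p,q)=\inf\bigl(\{h(u):u\ge p,\ u\ge q\}\cup\{2\}\bigr).
\]
Then \(1\le h(p)<2\), the map \(h\) is increasing, and \(h(p)=h(q)\) exactly when \(c(p)=c(q)\). If \(u\ge p,q\) and \(v\ge q,p'\), then \(u\) and \(v\) are comparable, and the larger one is above both \(p\) and \(p'\). Therefore \(\rho(p,p')\le\max\{\rho(p,q),\rho(q,p')\}\). Moreover,
\begin{equation}\label{eq:recover}
p\le q\iff\rho(p,q)=h(q).
\end{equation}
The forward implication is clear. If \(p\not\le q\) and \(c(q)=r_n\), then every common upper bound of \(p\) and \(q\) is strictly above \(q\), so \(\rho(p,q)\ge h(q)+2^{-n}\). By~\eqref{eq:recover}, \(\Aut(P,c)\) consists exactly of the permutations of \(P\) that preserve \(h\) and \(\rho\).

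Let \(K\) be either of the two spaces above, and equip \(U=P\times K\) with
\[
d\bigl((p,a),(q,b)\bigr)=
\begin{cases}
h(p)\,\kappa(a,b)&\text{if }p=q,\\
\rho(p,q)&\text{if }p\ne q.
\end{cases}
\]
Distances within a fibre \(\{p\}\times K\) are less than \(1\). Distances between different fibres are at least \(1\) and depend only on the fibres. It follows that \(d\) is a complete separable ultrametric whose open balls of radius \(1\) are the fibres. So \(U\) is uniformly discrete for the first choice of \(K\), and perfect and locally compact for the second.

Each \(f\in\Aut(P,c)\) gives the isometry \(f\times\mathrm{id}_K\). Conversely, an isometry of \(U\) permutes the fibres, say according to \(f\in\Sym(P)\). The fibre over \(p\) has diameter \(h(p)/2\), so \(f\) preserves \(h\). It also preserves \(\rho\), so \(f\in\Aut(P,c)\). The map from the fibre over \(p\) to the fibre over \(f(p)\) induces an isometry of \(K\), which must be the identity. So the given isometry is \(f\times\mathrm{id}_K\). Lastly, \(f\times\mathrm{id}_K\) moves \((p,a)\) by \(0\) if \(f(p)=p\), and by at least \(1\) otherwise. Hence \(f\mapsto f\times\mathrm{id}_K\) is a homeomorphism.
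\end{proof}

\section{Generalized wreath products}\label{sec:wreath}

We recall the definitions of~\cite[\S5]{CMM}, for full symmetric groups. A \textbf{skeleton} \(\langle\Delta,N\rangle\) is a partial order \(\Delta\) with a nonzero cardinal \(N_\delta\) for each \(\delta\in\Delta\). It is \textbf{countable} if \(\Delta\) and all \(N_\delta\) are countable, and \textbf{treeable} if \(\Delta\) is the order of a pruned \(L\)-tree for some \(L\).

Let \(z\in\prod_{\gamma\ge\delta}N_\gamma\). For \(\gamma\ge\delta\), we write \(z|_\gamma\) for the restriction of \(z\) to the cone above \(\gamma\). For \(i\in N_\delta\), we write \(z^\delta_i\) for the result of changing \(z(\delta)\) to \(i\). The \textbf{support} of \(z\) is \(\supp(z)=\{\gamma:z(\gamma)\ne0\}\).

\begin{definition}
A \textbf{system of projections} \(\langle\Sloc,\bpi\rangle\) consists of a union \(\Sloc=\bigcup_{\delta\in\Delta}\Sloc_\delta\) of nonempty sets \(\Sloc_\delta\subseteq\prod_{\gamma\ge\delta}N_\gamma\), and of surjections \(\pi_{\delta\gamma}\colon\Sloc_\delta\to\Sloc_\gamma\) for \(\delta\le\gamma\), such that whenever \(z,z'\in\Sloc_\delta\) and \(\delta\le\gamma\le\beta\):
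\begin{enumerate}[label=\upshape(S\arabic*),leftmargin=2.5pc]
\item\label{S1} \(z^\delta_i\in\Sloc_\delta\) for all \(i\in N_\delta\);
\item\label{S2} \(\pi_{\delta\gamma}(z)=\pi_{\delta\gamma}(z')\iff z|_\gamma=z'|_\gamma\);
\item\label{S3} \(\pi_{\gamma\beta}\circ\pi_{\delta\gamma}=\pi_{\delta\beta}\).
\end{enumerate}
The \textbf{projective wreath product} \(\Wr^{\Sloc,\bpi}_{\delta\in\Delta}\Sym(N_\delta)\) is the group of all \(g\in\Sym(\Sloc)\) such that:
\begin{enumerate}[label=\upshape(W\arabic*),leftmargin=2.5pc]
\item\label{W1} \(g\) maps each \(\Sloc_\delta\) onto itself and commutes with each \(\pi_{\delta\gamma}\);
\item\label{W2} for each \(z\in\Sloc_\delta\), the map \(i\mapsto g(z^\delta_i)(\delta)\) belongs to \(\Sym(N_\delta)\).
\end{enumerate}
If the restriction maps \(z\mapsto z|_\gamma\) make \(\Sloc\) a system of projections, then \(\Sloc\) is a \textbf{family of local domains}, and the resulting group is written \(\Wr^{\Sloc}_{\delta\in\Delta}\Sym(N_\delta)\).
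\end{definition}

A system is \textbf{countable} if \(\Sloc\) is, and \textbf{locally homogeneous} if its group is transitive on each \(\Sloc_\delta\). It has \textbf{finite character} if each cone of \(\Delta\) can be partitioned into finitely many convex sets so that \(\pi_{\gamma\beta}\) is the restriction map whenever \(\gamma\le\beta\) lie in the same set.

Let \(\Sloc^{\LF}_\delta\) be the set of all \(z\in\prod_{\gamma\ge\delta}N_\gamma\) with finite support. Let \(\Sloc^{\Max}_\delta\) be the set of those whose support contains no infinite strictly increasing sequence; this is \textbf{Holland's maximum condition}.\footnote{In~\cite{CMM} these sets are defined by restricting functions on all of \(\Delta\). Extending by zero shows that the definitions agree.} These sets form families of local domains \(\Sloc^{\LF}\subseteq\Sloc^{\Max}\), the first of which is countable if the skeleton is. The superscript \(\LF,\bpi\) abbreviates \(\Sloc^{\LF},\bpi\).

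The next observation is taken from~\cite[\S5.4]{CMM}.

\begin{lemma}\label{lem:forest}
Let \(\langle\Sloc,\bpi\rangle\) be a system of projections over a skeleton in which \(\Delta\) is a forest. For \(z\in\Sloc_\delta\) put \(c(z)=\delta\), and declare the elements above \(z\) to be the \(\pi_{\delta\gamma}(z)\) with \(\gamma\ge\delta\). Then \((\Sloc,c)\) is a graded forest, and
\[
\Wr^{\Sloc,\bpi}_{\delta\in\Delta}\Sym(N_\delta)=\Aut(\Sloc,c).
\]
\end{lemma}

\begin{proof}
The map \(\pi_{\delta\delta}\) is surjective and, by~\ref{S3}, idempotent, so it is the identity. With~\ref{S3}, this shows that we have a partial order in which \(c\) maps the cone above \(z\) isomorphically onto the cone above \(c(z)\). So \((\Sloc,c)\) is a graded forest, and~\ref{W1} says precisely that \(g\in\Aut(\Sloc,c)\). By~\ref{S1} and~\ref{S2}, the \(z^\delta_i\) are exactly the elements of \(\Sloc_\delta\) with the same strict upper bounds as \(z\). Any \(g\in\Aut(\Sloc,c)\) therefore maps \(\{z^\delta_i:i\in N_\delta\}\) bijectively onto \(\{g(z)^\delta_i:i\in N_\delta\}\), which gives~\ref{W2}.
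\end{proof}

\section{Main result}\label{sec:main}

\subsection{Labelling a tree}

Fix a countable \(L\)-tree \(T\), and let \(\Delta=\Delta(T)\). Call two nodes \textbf{siblings} if they are in the same orbit and have the same strict upper bounds. This is an equivalence relation preserved by \(\Aut(T)\). So all sibling classes within an orbit \(\delta\) have the same size \(N_\delta\), and we obtain a countable skeleton \(\langle\Delta,N\rangle\).

\begin{lemma}\label{lem:label}
Let \(Y\subseteq T\) be a nonempty union of orbits, and let \(T_Y\) be its upward closure. There is an injection \(t\mapsto z_t\) on \(T_Y\) such that, for every orbit \(\delta\subseteq T_Y\) and every \(t\in\delta\):
\begin{enumerate}[label=\upshape(\roman*),leftmargin=2pc]
\item\label{L1} \(z_t\in\Sloc^{\LF}_\delta\), and \(z_t|_\gamma=z_{t|_\gamma}\) for all \(\gamma\ge\delta\);
\item\label{L2} the sibling class of \(t\) is mapped onto \(\{(z_t)^\delta_i:i\in N_\delta\}\);
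\item\label{L3} if \(Y\) is a single orbit, then \(\delta\) is mapped onto \(\Sloc^{\LF}_\delta\).
\end{enumerate}
\end{lemma}

\begin{proof}
Note that \(T_Y\) is a union of orbits. List \(Y\) as \(y_0,y_1,\dots\), and let the \emph{rank} of \(s\in T_Y\) be the least \(k\) with \(y_k\le s\). Distinct siblings have the same level, hence no common lower bound, hence different ranks. Label the members of each sibling class \(0,1,2,\dots\) in order of increasing rank, so that a class in \(\delta\) uses each label in \(N_\delta\) once. For \(\gamma\ge[t]\), define
\[
z_t(\gamma)=\text{the label of }t|_\gamma.
\]
Item~\ref{L2} and the identity in~\ref{L1} are immediate.

\emph{Supports are finite.} Let \(t\) have rank \(k\), and let \(s\ge t\) have a nonzero label. Then \(s\) has a sibling whose rank \(j\) is less than that of \(s\), so \(j<k\). The node \(y_j\) is not below \(s\), but it is below every strict upper bound of \(s\). So \(s\) is the greatest node that is above \(t\) and not above \(y_j\). Thus \(j\) determines \(s\), and \(|\supp(z_t)|\le k\).

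\emph{The map is injective.} The domain of \(z_t\) determines \([t]\). If \(t\ne t'\) are in the same orbit and \(\ell=\spl(t,t')\), then \(t|_\ell\) and \(t'|_\ell\) are distinct siblings. Their labels differ, so \(z_t\ne z_{t'}\).

\emph{Proof of~\ref{L3}.} Let \(Y\) be an orbit \(\eta\). Every element of \(\Sloc^{\LF}_\delta\) extends by zero to an element of \(\Sloc^{\LF}_\eta\), so by~\ref{L1} we may assume \(\delta=\eta\). We show by induction on \(|\supp(z)|\) that each \(z\in\Sloc^{\LF}_\eta\) equals some \(z_{y_k}\). All nodes above \(y_0\) have rank \(0\), hence label \(0\), so \(z_{y_0}\) is the zero sequence. If \(z\) is not zero, let \(\gamma=\min\supp(z)\). By induction, there is \(t\in\eta\) such that \(z_t\) agrees with \(z\) except for having \(0\) at \(\gamma\). Let \(s\) be the sibling of \(t|_\gamma\) with label \(z(\gamma)\), and let \(k\) be its rank. Then \(z_{y_k}|_\gamma=z_s=z|_\gamma\). If \(y_k\le u<s\), then \(u\) has rank \(k\), while all its siblings lie below \(s\) and so have rank at least \(k\). Hence \(u\) has label \(0\). So \(z_{y_k}\), like \(z\), vanishes below \(\gamma\), and \(z_{y_k}=z\).
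\end{proof}

\begin{proposition}\label{prop:towreath}
Over the skeleton \(\langle\Delta,N\rangle\) of \(T\) there are
\begin{enumerate}[label=\upshape(\alph*),leftmargin=2pc]
\item\label{Pa} a locally homogeneous family of local domains \(\Sloc\subseteq\Sloc^{\LF}\), and
\item\label{Pb} a locally homogeneous system \(\langle\Sloc^{\LF},\bpi\rangle\) of finite character,
\end{enumerate}
such that \(\Aut(T)\cong\Wr^{\Sloc}_{\delta\in\Delta}\Sym(N_\delta)\cong\Wr^{\LF,\bpi}_{\delta\in\Delta}\Sym(N_\delta)\).
\end{proposition}

\begin{proof}
In each case we find a system \(\langle\Sloc,\bpi\rangle\) of the required form and a bijection \(\varphi\colon T\to\Sloc\) that maps each orbit \(\delta\) onto \(\Sloc_\delta\) and satisfies
\begin{equation}\label{eq:phi}
\pi_{\delta\gamma}(\varphi(t))=\varphi(t|_\gamma)\qquad(t\in\delta,\ \gamma\ge\delta).
\end{equation}
Such a \(\varphi\) is an isomorphism of graded forests from \((T,\,t\mapsto[t])\) to \((\Sloc,c)\). By~\eqref{eq:orbits} and Lemma~\ref{lem:forest}, it conjugates \(\Aut(T)\) onto the wreath product. Local homogeneity follows because \(\Aut(T)\) is transitive on each \(\delta\).

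\ref{Pa} Apply Lemma~\ref{lem:label} to \(Y=T\), and put \(\varphi(t)=z_t\) and \(\Sloc=\varphi(T)\). Item~\ref{L2} gives~\ref{S1}. Item~\ref{L1} gives \(\Sloc\subseteq\Sloc^{\LF}\), and gives~\eqref{eq:phi} for the restriction maps. These map \(\Sloc_\delta\) onto \(\Sloc_\gamma\) because \(t\mapsto t|_\gamma\) maps \(\delta\) onto \(\gamma\).

\ref{Pb} List \(\Delta\) as \(\eta_0,\eta_1,\dots\), and let \(t\mapsto z^j_t\) be the map that Lemma~\ref{lem:label} gives for \(Y=\eta_j\). Let \(j(\delta)\) be the least \(j\) with \(\eta_j\le\delta\), and put \(\varphi(t)=z^{j(\delta)}_t\) for \(t\in\delta\). By~\ref{L3}, \(\varphi\) maps \(\delta\) bijectively onto \(\Sloc^{\LF}_\delta\), so we can take~\eqref{eq:phi} as the definition of \(\bpi\). The projections are surjective and satisfy~\ref{S3}, as the same is true of the maps \(t\mapsto t|_\gamma\). For \(t\in\delta\) and \(\gamma\ge\delta\) we have
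\[
\pi_{\delta\gamma}(\varphi(t))=z^{j(\gamma)}_{t|_\gamma}
\qquad\text{and}\qquad
\varphi(t)|_\gamma=z^{j(\delta)}_{t|_\gamma}.
\]
Both are injective functions of \(t|_\gamma\), which proves~\ref{S2}. They coincide if \(j(\gamma)=j(\delta)\). On each cone of \(\Delta\) the function \(j(\cdot)\) is nonincreasing, so its fibres there are convex and finite in number. This proves finite character.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm:main}
Let \(G\) be a topological group. The conditions below are equivalent.
\begin{enumerate}[label=\upshape(\arabic*),leftmargin=2pc]
\item\label{M1} \(G\cong\Iso(U)\) with \(U\) a Polish ultrametric space.
\item\label{M2} As in~\ref{M1}, with \(U\) perfect and locally compact.
\item\label{M3} As in~\ref{M1}, with \(U\) uniformly discrete.
\item\label{M4} \(G\cong\Aut(P,c)\) with \((P,c)\) a countable graded forest.
\item\label{M5} \(G\cong\Aut(T)\) with \(T\) a countable pruned special \(L\)-tree, where \(L\) has a minimum.
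\item\label{M6} \(G\cong\Aut(T)\) with \(T\) a countable pruned special \(\QQ\)-tree.
\item\label{M7} \(G\cong\Wr^{\LF,\bpi}_{\delta\in\Delta}\Sym(N_\delta)\), where the skeleton is countable and treeable, and \(\langle\Sloc^{\LF},\bpi\rangle\) is locally homogeneous and of finite character.
\item\label{M8} \(G\cong\Wr^{\Sloc}_{\delta\in\Delta}\Sym(N_\delta)\), where the skeleton is countable and treeable, and \(\Sloc\subseteq\Sloc^{\LF}\) is a locally homogeneous family of local domains.
\item\label{M9} \(G\cong\Wr^{\Sloc,\bpi}_{\delta\in\Delta}\Sym(N_\delta)\), where \(\Delta\) is a forest and \(\langle\Sloc,\bpi\rangle\) is any countable system of projections.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:totrees} gives \ref{M1}\(\Rightarrow\)\ref{M6}. Proposition~\ref{prop:towreath} shows that~\ref{M6} implies both~\ref{M7} and~\ref{M8}; the skeleton is treeable because \(T\) is pruned and special. Each of these is a special case of~\ref{M9}, and \ref{M9}\(\Rightarrow\)\ref{M4} is Lemma~\ref{lem:forest}. By Proposition~\ref{prop:tospaces}, \ref{M4} implies both~\ref{M2} and~\ref{M3}, each of which is a special case of~\ref{M1}. Finally, \ref{M3}\(\Rightarrow\)\ref{M5} is the second assertion of Proposition~\ref{prop:totrees}, and \ref{M5}\(\Rightarrow\)\ref{M4} is trivial.
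\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
We refer to the items of Theorem~\ref{thm:main}. The first class in Theorem~\ref{thm:intro} is given by~\ref{M1}, and the second lies between those given by~\ref{M2} and~\ref{M1}. Since \(\Sloc^{\LF}\subseteq\Sloc^{\Max}\) and \(L\)-trees are forests, the third and fourth lie between those given by~\ref{M8} and~\ref{M9}. The fifth lies between those given by~\ref{M7} and~\ref{M9}.
\end{proof}

\section{Additional remarks}

Theorem~\ref{thm:main} contains all nine items of~\cite[Theorem~6.15]{CMM}. Six of them appear above unchanged. The item on arbitrary countable pruned \(L\)-trees lies between~\ref{M6} and~\ref{M4}. The two items on countable domains \(\Sloc\subseteq\Sloc^{\Max}\) over treeable skeletons, with and without projections, lie between~\ref{M8} and~\ref{M9}.

The hypothesis in~\ref{M9} that \(\Delta\) is a forest cannot be omitted. Let \(\Delta=\{\alpha,\beta,\gamma,\delta\}\), where the only strict relations are that \(\gamma\) and \(\delta\) lie below both \(\alpha\) and \(\beta\). Let \(N_\alpha=N_\beta=3\) and \(N_\gamma=N_\delta=1\). Take all sequences in \(\Sloc_\alpha\) and \(\Sloc_\beta\), those with \(z(\beta)=z(\alpha)\) in \(\Sloc_\gamma\), and those with \(z(\beta)\equiv z(\alpha)+1\pmod 3\) in \(\Sloc_\delta\). An element of the wreath product over these local domains is determined by two permutations of \(\{0,1,2\}\). The set \(\Sloc_\gamma\) forces them to be equal, and \(\Sloc_\delta\) then forces them to commute with \(i\mapsto i+1\). So the group is cyclic of order \(3\). But every nontrivial isometry group of a Polish ultrametric space contains an element of order \(2\)~\cite[Proposition~4.7]{GK}.

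\begin{thebibliography}{99}

\bibitem{CMM} R.~Camerlo, A.~Marcone, and L.~Motto Ros, \emph{Isometry groups of Polish ultrametric spaces}, preprint (2025), arXiv:2508.08480.

\bibitem{DLPS} C.~Delhomm\'e, C.~Laflamme, M.~Pouzet, and N.~Sauer, \emph{Indivisible ultrametric spaces}, Topology Appl. \textbf{155} (2008), 1462--1478.

\bibitem{GK} S.~Gao and A.~S. Kechris, \emph{On the classification of Polish metric spaces up to isometry}, Mem. Amer. Math. Soc. \textbf{161} (2003), no.~766.

\bibitem{GS} S.~Gao and C.~Shao, \emph{Polish ultrametric Urysohn spaces and their isometry groups}, Topology Appl. \textbf{158} (2011), 492--508.

\bibitem{Hall} P.~Hall, \emph{Wreath powers and characteristically simple groups}, Proc. Cambridge Philos. Soc. \textbf{58} (1962), 170--184.

\bibitem{Holland} W.~C. Holland, \emph{The characterization of generalized wreath products}, J. Algebra \textbf{13} (1969), 152--172.

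\bibitem{Mal2} M.~Malicki, \emph{Generic elements in isometry groups of Polish ultrametric spaces}, arXiv:1312.6563.

\bibitem{Mal} M.~Malicki, \emph{Separable ultrametric spaces and their isometry groups}, Forum Math. \textbf{26} (2014), 1663--1683.

\bibitem{MS} M.~Malicki and S.~Solecki, \emph{Isometry groups of separable metric spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009), 67--81.

\end{thebibliography}

\end{document}
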